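\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bX{\mathbb{X}}
\newcommand\bY{\mathbb{Y}}
\newcommand\bE{\mathbb{E}}
\newcommand\cO{\mathcal{O}}
\newcommand\cH{\mathcal{H}}
\newcommand\Oc{\overline{\mathcal{O}}^c}
\newcommand\fO{\mathbf{O}}
\newcommand\frH{\mathfrak{H}}

\begin{document}

\title[A short proof for non-local equations with exterior data]
{A short proof of weighted Sobolev solvability for non-local elliptic and
parabolic equations with non-zero exterior condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kim and Ryu showed that the equations
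$$
\Delta^{\alpha/2}u=f \qquad\text{and}\qquad u_t=\Delta^{\alpha/2}u+f
$$
on a $C^{1,1}$ open set are uniquely solvable in weighted Sobolev spaces of
every real order, for the sharp range of weights and for exterior data of any
order. We give a short proof of both theorems, including the case of zero
exterior data. It uses no Dirichlet heat kernel, Green function, Poisson
kernel or stochastic process. The boundary is handled by barriers built from
one explicit $\alpha$-harmonic function, the exterior datum becomes a smooth
free term, and existence follows from the Hahn--Banach theorem. The proof
also covers bounded Lipschitz open sets with a uniform exterior ball, in
particular all bounded convex domains.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the elliptic equation
\begin{equation}\label{ell}
\begin{cases}
\Delta^{\alpha/2}u=f &\text{in } \cO,\\
u=g &\text{in } \Oc,
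\end{cases}
\end{equation}
and the parabolic equation
\begin{equation}\label{par}
\begin{cases}
\partial_t u=\Delta^{\alpha/2}u+f &\text{in } (0,T)\times\cO,\\
u(0,\cdot)=u_0 &\text{in } \cO,\\
u=g &\text{in } (0,T)\times\Oc,
\end{cases}
\end{equation}
on an open set $\cO\subset\bR^d$, $d\geq1$, with $\alpha\in(0,2)$. We write
$s:=\alpha/2$ and $L:=\Delta^{\alpha/2}$. Thus
$L=\lim_{\varepsilon\downarrow0}L_\varepsilon$, where
$$
L_\varepsilon u(x):=c_d\int_{|x-y|>\varepsilon}
\frac{u(y)-u(x)}{|x-y|^{d+\alpha}}\,dy
$$
and $c_d>0$ is chosen so that $L$ has symbol $-|\xi|^\alpha$.

Let $\cO$ be a half space or a bounded $C^{1,1}$ open set. Kim and Ryu
\cite{KR} proved that both problems are uniquely solvable in Sobolev spaces
weighted by powers of $d_x:=\operatorname{dist}(x,\partial\cO)$. For
\eqref{ell} their estimate reads
$$
\|u\|_{H^{\gamma+\alpha}_{p,\theta-sp}(\cO)}\leq
N\Big(\|f\|_{H^{\gamma}_{p,\theta+sp}(\cO)}
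+\|g\|_{H^{\lambda}_{p,\theta-sp,\sigma}(\Oc)}\Big),
\qquad d-1<\theta<d-1+p,
$$
where $\gamma$ and $\lambda$ are unrelated real numbers. Their proof starts
from the theory for $g=0$ and $\gamma\geq0$ due to Choi, Kim and Ryu
\cite{CKR}, which depends on the sharp Dirichlet heat kernel bound
\cite{CKS}. To this they add estimates of the elliptic and parabolic Poisson
kernels, representation formulas, interpolation in $\gamma$, and inductions
on the negative orders of $u_0$ and $g$.

We prove both theorems, for all values of the parameters, without these
tools and without using any result of \cite{KR} or \cite{CKR}. The proof has
four steps.

\begin{enumerate}
\item[$(i)$] One commutator estimate, valid for all real orders
(Lemma \ref{lem comm}), gives the boundedness of $L$ and the interior
regularity. It also shows that $L$ maps the zero extension of $g$ to an
admissible free term of every order. So we may take $g=0$.

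\item[$(ii)$] For every $\kappa\in(s-1,s)$ we write down a strict
supersolution in all of $\cO$ which is comparable to $d_x^\kappa$
(Lemma \ref{lem barrier}). It is a power of an infimum, or of an integral,
of explicit $\alpha$-harmonic functions attached to exterior balls. The
boundary is not flattened or linearized.

\item[$(iii)$] Two of these barriers and Young's inequality give the zero-th
order estimate for the whole range of $\theta$ (Lemma \ref{lem zero}).

\item[$(iv)$] The Hahn--Banach theorem gives a solution of \eqref{par} of
low regularity, which $(i)$ improves. Letting $T\to\infty$ gives the elliptic
theorem.
\end{enumerate}

We quote only standard properties of function spaces
(Section \ref{sec spaces}), two classical facts on $\alpha$-harmonic
functions (see Lemma \ref{lem harm}), and the textbook results behind maximal
regularity on $\bR^d$ (see Lemma \ref{lem whole}).

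Several ideas come from earlier work. The closest is that of Dong and Ryu
\cite{DR}, who replaced heat kernel bounds by barriers in the zero-th order
estimate. They treat general stable operators on $C^{1,\tau}$ open sets, with
$\gamma=0$ and $g=0$. Their barriers are powers of a regularized distance,
controlled near the boundary by linearization. They reach the full range of
$\theta$ on half spaces and convex $C^{1,\tau}$ domains, and the smaller
range $d-s<\theta<d-s+sp$ otherwise. Step $(ii)$ removes both the
linearization and this restriction for the fractional Laplacian.

The localization in $(i)$ is Krylov's \cite{Kr1}. The bootstrap with gain
$\alpha/2$ is that of \cite{CKR} and \cite[Lemmas 3.4 and 5.4]{KR}. The bound
for $Lg$, which we reprove, is \cite[Lemma 3.3]{KR}, but there it is not used
to eliminate $g$. Subtracting an extension of $g$ is the method of Grubb
\cite{Gr} for regular data. Exterior ball barriers obtained by the Kelvin
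transform occur in \cite{RS}. Abatangelo \cite{Ab} obtains an
$\alpha$-harmonic function of size $d_x^{s-1}$ by integrating the Martin
kernel of $\cO$ over $\partial\cO$; we integrate the explicit kernels of the
exteriors of balls instead. The link between strict supersolutions and
weighted inequalities is classical \cite{An}, and Seo \cite{Se} bases a
weighted $L_p$ theory for the Laplacian on superharmonic functions. The
inequality in $(iii)$ is a form of the ground state substitution; see
\cite{BJLP} for a non-local $L_p$ version. For weighted $L_2$ exterior data
on general Lipschitz domains, see \cite{CFR}.

\section{Main results}

From now on, $\cO$ is the half space $\bR^d_+=\{x^1>0\}$ or a bounded
Lipschitz open set with the following property: there is $r_0>0$ such that
each $z\in\partial\cO$ has a point $z^*$ with
\begin{equation}\label{ball}
|z-z^*|=r_0,\qquad B_{r_0}(z^*)\cap\cO=\emptyset.
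\end{equation}
Bounded $C^{1,1}$ open sets and bounded convex open sets are of this kind.
The pairs $(z,z^*)$ in \eqref{ball} form a compact set, so the
lexicographically smallest $z^*$ is a Borel function of $z$. We fix this
choice.

\subsection{Function spaces}\label{sec spaces}

Let $1<p<\infty$ and $0<T<\infty$. Constants $N$ never depend on $T$, and
$A\approx B$ means $N^{-1}A\leq B\leq NA$. Functions on $\cO$ or $\Oc$ are
extended by zero. We write $H^\gamma_p$ and $B^\gamma_p=B^\gamma_{p,p}$ for
the Bessel potential and Besov spaces on $\bR^d$, and put
$$
\delta_yw:=w(\cdot+y)-w,\qquad S_nw:=w(e^n\cdot),\qquad\text{so that}\quad
LS_n=e^{n\alpha}S_nL.
$$
For $\gamma\in\bR$ and integers $m\geq|\gamma|$ we have the standard bounds
(see \cite{St,Tr})
\begin{equation}\label{std}
\begin{gathered}
\|\zeta w\|_{H^\gamma_p}\leq N|\zeta|_{C^m_b}\|w\|_{H^\gamma_p},\qquad
\|Lw\|_{H^\gamma_p}\leq N\|w\|_{H^{\gamma+\alpha}_p},\\
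\|\delta_yw\|_{H^\gamma_p}\leq N|y|^s\|w\|_{H^{\gamma+s}_p}.
\end{gathered}
\end{equation}

Let $\fO$ be $\cO$ or $\Oc$. Fix a smooth partition of unity
$\{\zeta_n\}_{n\in\bZ}$ on $\fO$ with
\begin{equation}\label{zeta}
\operatorname{supp}\zeta_n\subset\{x\in\fO:e^{n-1}<d_x<e^{n+1}\},\qquad
|D^m\zeta_n|\leq N(m)e^{-mn}.
\end{equation}
For $\gamma,\theta,\sigma\in\bR$, the space $H^\gamma_{p,\theta,\sigma}(\fO)$
consists of the distributions $u$ on $\fO$ with
\begin{equation}\label{norm}
\|u\|^p_{H^\gamma_{p,\theta,\sigma}(\fO)}:=\sum_{n\in\bZ}
e^{n\theta}(1+e^n)^\sigma\|S_n(\zeta_nu)\|^p_{H^\gamma_p}<\infty.
\end{equation}
We omit $\sigma$ when it is zero. Replacing $H^\gamma_p$ by $B^\gamma_p$
defines $B^\gamma_{p,\theta}(\fO)$. Dual parameters are given by
$1/p+1/p'=1$, $\theta/p+\theta'/p'=d$ and $\sigma/p+\sigma'/p'=0$. Put
$\psi:=\sum_ne^n\zeta_n\approx d_x$.

The following facts are due to Krylov \cite{Kr1,Kr2} and Lototsky \cite{Lo},
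and need no regularity of the boundary. They are stated there for $\sigma=0$,
to which the general case reduces on multiplying by $(1+\psi)^{\sigma/p}$.

\begin{lem}\label{lem space}
(i) $C_c^\infty(\fO)$ is dense in $H^\gamma_{p,\theta,\sigma}(\fO)$. This
space is reflexive, and its dual is
$H^{-\gamma}_{p',\theta',\sigma'}(\fO)$ under the extension
$(\cdot,\cdot)_{\fO}$ of the distributional pairing.

(ii) For integers $m\geq0$, the space $H^m_{p,\theta,\sigma}(\fO)$ is
characterized by the equivalent norm
$$
\Big(\sum_{|\beta|\leq m}\int_{\fO}|d_x^{|\beta|}D^\beta u|^p
d_x^{\theta-d}(1+d_x)^\sigma dx\Big)^{1/p}.
$$

(iii) If $\eta_n$ is supported in $\{x\in\fO:e^{n-3}<d_x<e^{n+3}\}$ and
$|D^m\eta_n|\leq N(m)e^{-mn}$, then the sum in \eqref{norm} with $\eta_n$ in
place of $\zeta_n$ is at most $N\|u\|^p_{H^\gamma_{p,\theta,\sigma}(\fO)}$.

(iv) For $\nu\in\bR$, multiplication by $\psi^\nu$ is an isomorphism from
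$H^\gamma_{p,\theta+\nu p,\sigma}(\fO)$ onto
$H^\gamma_{p,\theta,\sigma}(\fO)$, and likewise for the Besov spaces.
\end{lem}

In the rest of the article we assume that
\begin{equation}\label{range}
d-1<\theta<d-1+p,\qquad
\begin{cases}
\sigma>-\theta-sp&\text{if $\cO$ is bounded},\\
\sigma=0&\text{if $\cO=\bR^d_+$}.
\end{cases}
\end{equation}
The spaces for solutions, free terms, exterior data and initial data are
\begin{align*}
X^\gamma&:=H^\gamma_{p,\theta-sp}(\cO)=\psi^{\alpha/2}H^\gamma_{p,\theta}(\cO),\\
Y^\gamma&:=H^\gamma_{p,\theta+sp}(\cO)=\psi^{-\alpha/2}H^\gamma_{p,\theta}(\cO),\\
E^\lambda&:=H^\lambda_{p,\theta-sp,\sigma}(\Oc)
=\psi^{\alpha/2}H^\lambda_{p,\theta,\sigma}(\Oc),\\
I^\gamma&:=B^{\gamma+\alpha-\alpha/p}_{p,\theta-sp+\alpha}(\cO)
=\psi^{\alpha/2-\alpha/p}B^{\gamma+\alpha-\alpha/p}_{p,\theta}(\cO).
\end{align*}
The last expression in each line is the notation of \cite{KR}. We put
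$\bX^\gamma:=L_p((0,T);X^\gamma)$, and define $\bY^\gamma$ and $\bE^\lambda$
in the same way. A subscript $*$ means that $(p,\theta)$ is replaced by
$(p',\theta')$. Then
\begin{equation}\label{dual}
d-1<\theta'<d-1+p',\qquad (X^\gamma)^*=Y_*^{-\gamma},\qquad
(Y^\gamma)^*=X_*^{-\gamma}.
\end{equation}
By reflexivity the same dualities hold for $\bX^\gamma$ and $\bY^\gamma$.

For $v\in X^\gamma$ and $g\in E^\lambda$ we define $u=v+g$ on $\bR^d$, and
$Lu$ on $\cO$, by
\begin{align}
(u,\phi)_{\bR^d}&:=(v,\phi)_{\cO}+(g,\phi)_{\Oc},
&&\phi\in C_c^\infty(\bR^d),\label{def u}\\
(Lu,\phi)_{\cO}&:=(v,L\phi)_{\cO}+(g,L\phi)_{\Oc},
&&\phi\in C_c^\infty(\cO).\label{def Lu}
\end{align}
These are the definitions of \cite{KR}. The next lemma, proved in
Section \ref{sec prop}, justifies them.

\begin{lem}\label{lem L}
Let $\gamma,\lambda\in\bR$, $v\in X^{\gamma+\alpha}$ and $g\in E^\lambda$.
Then the pairings in \eqref{def u} and \eqref{def Lu} exist in the sense of
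Lemma \ref{lem space}(i), they define distributions, and
\begin{equation}\label{L bdd}
\|L(v+g)\|_{Y^\gamma}\leq N\big(\|v\|_{X^{\gamma+\alpha}}+\|g\|_{E^\lambda}\big).
\end{equation}
\end{lem}

\begin{defn}
$(i)$ Let $v\in\bX^\nu$ for some $\nu$, and $g\in\bE^\lambda$. We call
$u=v+g$ a weak solution of \eqref{par} if $v(0)=u_0$ and $v_t=Lu+f$, in the
sense that
$$
(v(t),\phi)_{\cO}=(u_0,\phi)_{\cO}+\int_0^t(Lu(r)+f(r),\phi)_{\cO}\,dr
$$
for all $t<T$ and $\phi\in C_c^\infty(\cO)$.

$(ii)$ Let $v\in X^\nu$ for some $\nu$, and $g\in E^\lambda$. We call $u=v+g$
a weak solution of \eqref{ell} if $Lu=f$.
\end{defn}

\begin{rem}
Formula \eqref{def Lu} sees only the restrictions of $u$ to $\cO$ and $\Oc$.
So, here as in \cite{KR}, uniqueness refers to these restrictions, and
\eqref{def u} fixes the extension across $\partial\cO$. In the parabolic case
\eqref{def u} and \eqref{def Lu} are applied for almost every $t$.
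\end{rem}

\subsection{Main results}

Let $\frH^{\gamma+\alpha}_{p,\theta}(\cO,T)$ be the space of all $v$ with
$$
\|v\|_{\frH^{\gamma+\alpha}_{p,\theta}(\cO,T)}:=\|v\|_{\bX^{\gamma+\alpha}}
+\|v_t\|_{\bY^\gamma}+\|v(0)\|_{I^\gamma}<\infty,
$$
where $v_t$ and $v(0)$ are understood in the integral sense above. For the
half space and for bounded $C^{1,1}$ open sets, the next two statements are
Theorems 2.7 and 2.9 of \cite{KR}. In both,
$N=N(d,p,\alpha,\gamma,\lambda,\theta,\sigma,\cO)$.

\begin{thm}[Parabolic case]\label{thm par}
Assume \eqref{range} and let $\gamma,\lambda\in\bR$. For all
$u_0\in I^\gamma$, $f\in\bY^\gamma$ and $g\in\bE^\lambda$, problem
\eqref{par} has exactly one weak solution $u=v+g$ with
$v\in\frH^{\gamma+\alpha}_{p,\theta}(\cO,T)$. It satisfies
\begin{equation}\label{est par}
\|v\|_{\frH^{\gamma+\alpha}_{p,\theta}(\cO,T)}\leq
N\big(\|u_0\|_{I^\gamma}+\|f\|_{\bY^\gamma}+\|g\|_{\bE^\lambda}\big).
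\end{equation}
\end{thm}

\begin{thm}[Elliptic case]\label{thm ell}
Assume \eqref{range} and let $\gamma,\lambda\in\bR$. For all $f\in Y^\gamma$
and $g\in E^\lambda$, problem \eqref{ell} has exactly one weak solution
$u=v+g$ with $v\in X^{\gamma+\alpha}$. It satisfies
$$
\|v\|_{X^{\gamma+\alpha}}\leq N\big(\|f\|_{Y^\gamma}+\|g\|_{E^\lambda}\big).
$$
\end{thm}

The proofs use the two exponents
\begin{equation}\label{ab}
a:=s-\frac{\theta-d+1}{p},\qquad b:=s-1+\frac{\theta-d+1}{p}.
\end{equation}
The condition on $\theta$ says exactly that $a,b\in(s-1,s)$. Moreover,
\begin{equation}\label{ab id}
a(1-p)+b-\alpha=\theta-d-sp,\qquad (a-\alpha)(p-1)+\theta-d+sp=b.
\end{equation}

\section{Some properties of the operator in weighted spaces}\label{sec prop}

All long range interactions will be controlled by one positive operator,
$$
Ju(x):=\int_{\bR^d}\rho_{x,y}^{-d-\alpha}|u(y)|\,dy,\qquad
\rho_{x,y}:=d_x+d_y+|x-y|.
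$$

\begin{lem}\label{lem J}
We have $\|Jv\|_{Y^0}\leq N\|v\|_{X^0}$ and $\|Jg\|_{Y^0}\leq N\|g\|_{E^0}$.
\end{lem}

\begin{proof}
We use Schur's test. By H\"older's inequality and Lemma \ref{lem geo}$(i)$
with $\kappa=a$,
$$
Ju(x)^p\leq Nd_x^{(a-\alpha)(p-1)}\int_{\bR^d}\rho_{x,y}^{-d-\alpha}
|u(y)|^pd_y^{a(1-p)}dy.
$$
Multiply by $d_x^{\theta-d+sp}$ and integrate in $x$. By \eqref{ab id} and
Lemma \ref{lem geo}$(i)$ with $\kappa=b$,
$$
\|Ju\|_{Y^0}^p\leq N\int_{\bR^d}|u|^pd_y^{\theta-d-sp}dy.
$$
Only the case of bounded $\cO$ and $g$ supported in $\{d_y\geq1\}$ remains.
Then H\"older's inequality gives
$$
Jg(x)\leq\int_{d_y\geq1}d_y^{-d-\alpha}|g|\,dy\leq N\|g\|_{E^0}
\Big(\int_{d_y\geq1}d_y^{-d-(\theta+\sigma+sp)/(p-1)}dy\Big)^{1/p'}.
$$
The last integral is finite by \eqref{range}, and constants belong to $Y^0$
because $\theta-d+sp>-1$.
\end{proof}

From here on $\{\zeta_n\}$ is the partition of unity on $\cO$, and
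$$
C_nu:=\zeta_nLu-L(\zeta_nu).
$$

\begin{lem}\label{lem comm}
Let $\gamma,\lambda\in\bR$ and $u=v+g$, where $v\in C_c^\infty(\cO)$ and
$g\in C_c^\infty(\Oc)$. Then
\begin{equation}\label{comm}
\sum_{n\in\bZ}e^{n(\theta+sp)}\|S_nC_nu\|^p_{H^\gamma_p}\leq
N\big(\|v\|^p_{X^{\gamma+s}}+\|g\|^p_{E^\lambda}\big).
\end{equation}
\end{lem}

\begin{proof}
Fix an integer $m\geq\max\{|\gamma|,|\lambda|\}$. Take $\eta_n$ as in
Lemma \ref{lem space}$(iii)$, with $\fO=\cO$, such that $\eta_n=1$ on
$\{x\in\cO:e^{n-2}\leq d_x\leq e^{n+2}\}$. Then
$$
C_nu=C_n(\eta_nv)+R_nu,\qquad R_nu:=\zeta_nL((1-\eta_n)u).
$$

\textbf{1.} \emph{The near part.} Put $\zeta:=S_n\zeta_n$ and
$w:=S_n(\eta_nv)$. Then
$$
-e^{n\alpha}S_nC_n(\eta_nv)=L(\zeta w)-\zeta Lw
=wL\zeta+c_d\int_{\bR^d}\delta_y\zeta\,\delta_yw\,\frac{dy}{|y|^{d+\alpha}}.
$$
Uniformly in $n$ we have $|L\zeta|_{C^m_b}\leq N$ and
$|\delta_y\zeta|_{C^m_b}\leq N\min\{1,|y|\}$. The function
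$\min\{1,|y|\}|y|^{-d-s}$ is integrable. So \eqref{std} and Minkowski's
inequality give
$$
\|S_nC_n(\eta_nv)\|_{H^\gamma_p}\leq
Ne^{-n\alpha}\|S_n(\eta_nv)\|_{H^{\gamma+s}_p}.
$$
By Lemma \ref{lem space}$(iii)$, these terms contribute at most
$N\|v\|^p_{X^{\gamma+s}}$ to \eqref{comm}.

\textbf{2.} \emph{The far part.} We have $R_nu(x)=\int k_n(x,y)u(y)\,dy$,
where
$$
k_n(x,y):=c_d\,\zeta_n(x)(1-\eta_n(y))|x-y|^{-d-\alpha}.
$$
On the support of $k_n$, either $y\notin\cO$ or
$|d_x-d_y|\geq e^{n-1}-e^{n-2}$. In both cases $d_x\leq N|x-y|$, and hence
$|x-y|\approx\rho_{x,y}$. Also $d_y\approx e^n$ on the support of $D\eta_n$.
With $A_n:=\operatorname{supp}\zeta_n$, Leibniz's rule gives
\begin{equation}\label{kernel}
d_x^jd_y^l\,|D_x^jD_y^lk_n(x,y)|\leq
N(j,l)\,1_{A_n}(x)\,\rho_{x,y}^{-d-\alpha}.
\end{equation}

By Lemma \ref{lem space}$(i)$ and $(ii)$, the map
$\phi\mapsto(d_y^{|\beta|}D^\beta\phi)_{|\beta|\leq m}$ embeds $(E^{-m})^*$
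in a product of copies of the weighted Lebesgue space $(E^0)^*$. So the
Hahn--Banach theorem provides functions $g_\beta$ such that
$\sum_\beta\|g_\beta\|_{E^0}\leq N\|g\|_{E^{-m}}$ and
$$
(g,\phi)_{\Oc}=\sum_{|\beta|\leq m}\int_{\Oc}g_\beta\,
d_y^{|\beta|}D^\beta\phi\,dy,\qquad\phi\in(E^{-m})^*.
$$
In the same way $v$ is represented by functions $v_\beta$ with
$\sum_\beta\|v_\beta\|_{X^0}\leq N\|v\|_{X^{-m}}$.

For fixed $x\in\cO$ we may take $\phi=D^j_xk_n(x,\cdot)$ in these formulas.
Indeed, $Jh(x)\approx Jh(x')$ for $x'\in B_{d_x/2}(x)$, so Lemma \ref{lem J}
gives $Jh(x)\leq N(x)\|h\|_{E^0}$ for all $h\in E^0$. Thus
$\rho_{x,\cdot}^{-d-\alpha}\in(E^0)^*$, and $\phi\in(E^{-m})^*$ by
\eqref{kernel}. The same argument applies on $\cO$. We obtain
$$
d_x^j|D^jR_nu|\leq N1_{A_n}G\quad(0\leq j\leq m),\qquad
G:=\sum_\beta(Jv_\beta+Jg_\beta).
$$
Since $d_x\approx e^n$ on $A_n$ and each point lies in at most two sets
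$A_n$, Lemma \ref{lem J} yields
$$
\sum_ne^{n(\theta+sp)}\|S_nR_nu\|^p_{H^m_p}\leq N\|G\|^p_{Y^0}
\leq N\big(\|v\|^p_{X^{-m}}+\|g\|^p_{E^{-m}}\big).
$$
By the choice of $m$, this completes the proof of \eqref{comm}.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem L}}]
The function $d_x^{\theta'-d+sp'}$ is locally integrable on $\bR^d$. By
Lemma \ref{lem space}$(ii)$, the restrictions of $\phi\in C_c^\infty(\bR^d)$
therefore lie in $(X^{-m})^*$ and $(E^{-m})^*$ for every integer $m\geq0$,
with norms at most $N(\operatorname{supp}\phi)|\phi|_{C^m_b}$. So
\eqref{def u} defines a distribution.

Let $v$ and $g$ be as in Lemma \ref{lem comm}, so that $Lu$ is classical.
Since
$$
S_n(\zeta_nLu)=e^{-n\alpha}LS_n(\zeta_nv)+S_nC_nu,
$$
estimate \eqref{L bdd} follows from \eqref{std} and \eqref{comm}. Hence, for
$\phi\in C_c^\infty(\cO)$,
$$
\Big|\int_{\bR^d}uL\phi\,dx\Big|=\Big|\int_{\cO}\phi Lu\,dx\Big|\leq
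N\big(\|v\|_{X^{\gamma+\alpha}}+\|g\|_{E^\lambda}\big)\|\phi\|_{X_*^{-\gamma}}.
$$
So the restrictions of $L\phi$ belong to $(X^{\gamma+\alpha})^*$ and
$(E^\lambda)^*$. Thus \eqref{def Lu} makes sense and is the continuous
extension of the classical operator, and \eqref{L bdd} follows by density.
\end{proof}

By \eqref{L bdd}, each $C_n$ is continuous from $X^{\gamma+s}$ to
$H_p^{\gamma-s}$. So, again by density, \eqref{comm} with $g=0$ holds for
every $v\in X^{\gamma+s}$.

\section{Barriers and zero-th order estimate}

We work with $L_\varepsilon$, so that the barriers need not be smooth.

\begin{lem}\label{lem barrier}
Let $s-1<\kappa<s$. There are $c>0$ and a Borel function $w_\kappa$, with
$w_\kappa\approx d_x^\kappa$ in $\cO$ and $w_\kappa=0$ elsewhere, such that
for every compact $K\subset\cO$ and all $0<\varepsilon<\varepsilon_0(K)$,
$$
L_\varepsilon w_\kappa\leq-c\,d_x^{\kappa-\alpha}\quad\text{on }K.
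$$
The constant $c$ does not depend on $K$.
\end{lem}

\begin{proof}
\textbf{1.} \emph{The endpoints.} We construct $h_0$ and $h_1$, vanishing
outside $\cO$, such that for every compact $K\subset\cO$ and all small
$\varepsilon$,
\begin{equation}\label{h}
h_0\approx d_x^s,\quad h_1\approx d_x^{s-1}\quad\text{in }\cO,\qquad
L_\varepsilon h_i\leq N(K)\varepsilon^{2-\alpha}\quad\text{on }K.
\end{equation}
If $h$ is $\alpha$-harmonic in $\cO$ and $\varepsilon<d_x/2$, then Taylor's
formula gives
\begin{equation}\label{taylor}
|L_\varepsilon h(x)|=|(L-L_\varepsilon)h(x)|\leq
N\varepsilon^{2-\alpha}\sup_{B_\varepsilon(x)}|D^2h|.
\end{equation}
So on the half space, by Lemma \ref{lem harm}, we can take $h_0=(x^1)^s$ and
$h_1=(x^1)^{s-1}$.

Let $\cO$ be bounded. For $z\in\partial\cO$ put
$$
q_z(x):=\big((x-z)\cdot(x-z^*)\big)_+,\qquad
M^0_z(x):=\frac{q_z(x)^s}{|x-z^*|^d},\qquad
M^1_z(x):=\frac{q_z(x)^s}{|x-z|^d}.
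$$
For $x\in\cO$, condition \eqref{ball} gives $r_0+d_x\leq|x-z^*|\leq N$. Since
$q_z(x)\geq|x-z^*|(|x-z^*|-r_0)$, it follows that
\begin{equation}\label{q}
r_0d_x\leq q_z(x)\leq N|x-z|,\qquad x\in\cO,\ z\in\partial\cO.
\end{equation}
By Lemma \ref{lem harm}, $M^0_z$ and $M^1_z$ are $\alpha$-harmonic in $\cO$.
For $x\in\cO$ define
$$
h_0(x):=\inf_{z\in\partial\cO}M^0_z(x),\qquad
h_1(x):=\int_{\partial\cO}M^1_z(x)\,\cH^{d-1}(dz),
$$
where $\cH^{d-1}$ is the surface measure (the counting measure if $d=1$).

From \eqref{q} we get $h_0\approx d_x^s$; for the upper bound take $z$
nearest to $x$. We also get
$$
N^{-1}d_x^s\int_{\partial\cO}|x-z|^{-d}\,\cH^{d-1}(dz)\leq h_1(x)\leq
N\int_{\partial\cO}|x-z|^{s-d}\,\cH^{d-1}(dz).
$$
As $\partial\cO$ is Lipschitz, $\cH^{d-1}(\partial\cO\cap B_r(x))$ is at most
$Nr^{d-1}$ for all $r$, and at least $N^{-1}r^{d-1}$ for $r=2d_x$. So the
left side is at least $N^{-1}d_x^{s-1}$, and the right side is at most
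$N\sum_{j\geq0}(2^jd_x)^{s-1}\leq Nd_x^{s-1}$.

By \eqref{q}, $D^2M^i_z$ is bounded near $K$ uniformly in $z$. Hence
\eqref{taylor} gives $L_\varepsilon M^i_z\leq N(K)\varepsilon^{2-\alpha}$ on
$K$. Fix $x\in K$. Since $h_0\leq M^0_z$ on $\bR^d$, and $M^0_z(x)$ can be
made arbitrarily close to $h_0(x)$, we have
$L_\varepsilon h_0(x)\leq\sup_zL_\varepsilon M^0_z(x)$. Since $M^1_z\geq0$,
Tonelli's theorem gives
$L_\varepsilon h_1(x)\leq\int_{\partial\cO}L_\varepsilon M^1_z(x)\,\cH^{d-1}(dz)$.
This proves \eqref{h}.

\textbf{2.} \emph{Concave powers.} Let $(h,\tau):=(h_0,\kappa/s)$ if
$\kappa\geq0$, and $(h,\tau):=(h_1,\kappa/(s-1))$ if $\kappa<0$. Then
$0\leq\tau<1$. Put $w=w_\kappa:=h^\tau$ in $\cO$ and $w:=0$ elsewhere, so
that $w\approx d_x^\kappa$ in $\cO$. For $x\in\cO$ and $y\in\bR^d$,
$$
\frac{w(y)}{w(x)}-1\leq\tau\Big(\frac{h(y)}{h(x)}-1\Big)-(1-\tau)1_{\cO^c}(y).
$$
Indeed, for $y\in\cO$ this is the concavity of $r\mapsto r^\tau$, and for
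$y\notin\cO$ both sides equal $-1$. For $\varepsilon<d_x$, integration in $y$
gives
$$
\frac{L_\varepsilon w(x)}{w(x)}\leq\tau\frac{L_\varepsilon h(x)}{h(x)}
-(1-\tau)c_d\int_{\cO^c}\frac{dy}{|x-y|^{d+\alpha}}.
$$
By \eqref{h} and Lemma \ref{lem geo}$(ii)$, on $K$ the right side is at most
$N(K)\varepsilon^{2-\alpha}-N^{-1}d_x^{-\alpha}$, with the second constant
independent of $K$. It remains to take $\varepsilon$ small.
\end{proof}

\begin{lem}\label{lem zero}
Let $v\in\bX^2$, $v_t\in\bY^0$ and $v(0)=0$. Then
$$
\|v\|_{\bX^0}\leq N\|v_t-Lv\|_{\bY^0}.
$$
\end{lem}

\begin{proof}
Take $\chi\in C_c^\infty(\bR^d)$ equal to $1$ near the origin, and put
$\chi_k:=\chi(e^{-k}\cdot)\sum_{|n|\leq k}\zeta_n$. Then
$\chi_k\in C_c^\infty(\cO)$, $|D^m\chi_k|\leq N(m)d_x^{-m}$, and $\chi_k=1$
on any given compact subset of $\cO$ for large $k$. By dominated convergence,
$\chi_kv\to v$ in $\bX^2$ and $\chi_kv_t\to v_t$ in $\bY^0$. In view of
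\eqref{L bdd}, we may therefore assume that $v$ vanishes for $x$ outside a
compact set $K\subset\cO$. Then $v\in L_p((0,T);H^2_p)$, so
$$
f_\varepsilon:=v_t-L_\varepsilon v\ \longrightarrow\ f:=v_t-Lv
\quad\text{in }L_p((0,T)\times K).
$$

Take $w_a$ and $w_b$ from Lemma \ref{lem barrier}, with $a,b$ as in
\eqref{ab}, and let $\varepsilon$ be small. Put $\Phi:=|v|^pw_a^{1-p}$ in
$\cO$ and $\Phi:=0$ elsewhere. Fix $(t,x)\in(0,T)\times\cO$ and let
$r:=v(t,x)/w_a(x)$. By Young's inequality,
$$
\Phi(t,y)\geq p|r|^{p-2}r\,v(t,y)-(p-1)|r|^pw_a(y),\qquad y\in\bR^d,
$$
with equality at $y=x$. (We read $|r|^{p-2}r$ as $0$ if $r=0$.) Hence, at
$(t,x)$,
$$
L_\varepsilon\Phi\geq p|r|^{p-2}r\,L_\varepsilon v
-(p-1)|r|^pL_\varepsilon w_a\geq p|r|^{p-2}r\,L_\varepsilon v,
$$
because $L_\varepsilon w_a\leq0$ on $K$ and $r=0$ off $K$. Since
$\Phi_t=p|r|^{p-2}r\,v_t$, we get
$$
\Phi_t-L_\varepsilon\Phi\leq p|v|^{p-1}w_a^{1-p}|f_\varepsilon|
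\quad\text{a.e. in }(0,T)\times\cO.
$$

Multiply by $w_b$ and integrate. The term with $\Phi_t$ is nonnegative,
because $\Phi(0,\cdot)=0$. Also
$\int w_bL_\varepsilon\Phi\,dx=\int\Phi L_\varepsilon w_b\,dx$ by Fubini's
theorem, which applies by Lemma \ref{lem geo}$(i)$. Thus
$$
c\int_0^T\!\!\int_K|v|^pw_a^{1-p}d_x^{b-\alpha}\,dxdt\leq
p\int_0^T\!\!\int_K|v|^{p-1}|f_\varepsilon|\,w_a^{1-p}w_b\,dxdt.
$$
Letting $\varepsilon\downarrow0$ and using \eqref{ab id} and H\"older's
inequality, we conclude that
$$
\|v\|^p_{\bX^0}\leq N\int_0^T\!\!\int_K|v|^{p-1}|d_x^\alpha f|\,
d_x^{\theta-d-sp}\,dxdt\leq N\|v\|_{\bX^0}^{p-1}\|f\|_{\bY^0},
$$
with $N$ independent of $K$ and $T$.
\end{proof}

\section{Proof of main results}

\begin{lem}[Regularity]\label{lem reg}
Let $\gamma,\nu\in\bR$, $u_0\in I^\gamma$ and $f\in\bY^\gamma$. If
$v\in\bX^\nu$ is a weak solution of \eqref{par} with $g=0$, then
$v\in\frH^{\gamma+\alpha}_{p,\theta}(\cO,T)$ and
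$$
\|v\|_{\frH^{\gamma+\alpha}_{p,\theta}(\cO,T)}\leq
N\big(\|u_0\|_{I^\gamma}+\|f\|_{\bY^\gamma}+\|v\|_{\bX^\nu}\big).
$$
\end{lem}

\begin{proof}
It is enough to treat $\nu=\gamma+s$. In general, choose an integer $k\geq0$
with $\gamma-ks+s\leq\nu$, and apply this case to the orders
$\gamma-ks,\dots,\gamma-s,\gamma$ in turn.

The function $v_n(t):=S_n(\zeta_nv(e^{n\alpha}t))$ satisfies
$$
\partial_tv_n=Lv_n-v_n+F_n(e^{n\alpha}t)
\quad\text{in }(0,e^{-n\alpha}T)\times\bR^d,
$$
where $F_n:=S_n(\zeta_nv)+e^{n\alpha}S_n(\zeta_nf+C_nv)$. Apply
Lemma \ref{lem whole} and return to the original time variable:
$$
\int_0^T\|S_n(\zeta_nv)\|^p_{H^{\gamma+\alpha}_p}dt\leq
Ne^{n\alpha}\|S_n(\zeta_nu_0)\|^p_{B_p^{\gamma+\alpha-\alpha/p}}
+N\int_0^T\|F_n\|^p_{H^\gamma_p}dt.
$$
Multiply by $e^{n(\theta-sp)}$, sum over $n$ and use \eqref{comm}. This gives
the bound for $\|v\|_{\bX^{\gamma+\alpha}}$. The bound for $v_t=Lv+f$ then
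follows from \eqref{L bdd}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm par}}]
\textbf{1.} \emph{Exterior data.} By \eqref{L bdd},
$\|Lg\|_{\bY^\gamma}\leq N\|g\|_{\bE^\lambda}$. Moreover, $v+g$ solves
\eqref{par} if and only if $v$ solves it with free term $f+Lg$ and zero
exterior data. So we may assume $g=0$.

\textbf{2.} \emph{Uniqueness.} If $u_0=0$ and $f=0$, then Lemma \ref{lem reg}
gives $v\in\bX^2$ and $v_t\in\bY^0$. Hence $v=0$ by Lemma \ref{lem zero}.

\textbf{3.} \emph{Initial data.} Let
$A:=\|u_0\|_{I^\gamma}+\|f\|_{\bY^\gamma}$ and $m:=|\gamma|$. By
Lemma \ref{lem reg}, it remains only to find a weak solution with
$\|v\|_{\bX^{-m}}\leq NA$. So a crude extension of $u_0$ is enough. Put
$$
V(t):=\sum_{k\in\bZ}\exp(-te^{-k\alpha})\zeta_ku_0,
\qquad\text{so that}\quad V(0)=u_0.
$$
Since $\zeta_k\zeta_n=0$ for $|k-n|>1$, \eqref{std} gives
\begin{multline*}
\|S_n(\zeta_nV(t))\|_{H^\gamma_p}+e^{n\alpha}\|S_n(\zeta_nV_t(t))\|_{H^\gamma_p}\\
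\leq N\exp(-te^{-(n+1)\alpha})\|S_n(\zeta_nu_0)\|_{H^\gamma_p}.
\end{multline*}
Take $p$-th powers, integrate over $t>0$ and sum with weights
$e^{n(\theta-sp)}$. As $B_p^{\gamma+\alpha-\alpha/p}\subset H^\gamma_p$, we
get $\|V\|_{\bX^\gamma}+\|V_t\|_{\bY^\gamma}\leq NA$. By \eqref{L bdd},
$$
F:=f+LV-V_t\qquad\text{satisfies}\qquad\|F\|_{\bY^{-m-\alpha}}\leq NA.
$$

\textbf{4.} \emph{Existence.} For $\phi\in C_c^\infty([0,T)\times\cO)$ put
$P\phi:=-\phi_t-L\phi$. By \eqref{dual}, Lemmas \ref{lem zero} and
\ref{lem reg} hold with $(p',\theta')$. Applied to $\phi(T-t,x)$, they give
$\|\phi\|_{\bX_*^{m+\alpha}}\leq N\|P\phi\|_{\bY_*^m}$. Therefore
$$
\Big|\int_0^T(F,\phi)_{\cO}\,dt\Big|\leq NA\|P\phi\|_{\bY^m_*}.
$$
By the Hahn--Banach theorem there is $w\in(\bY^m_*)^*=\bX^{-m}$ such that
$\|w\|_{\bX^{-m}}\leq NA$ and
$\int_0^T(w,P\phi)_{\cO}\,dt=\int_0^T(F,\phi)_{\cO}\,dt$ for all such $\phi$.
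By \eqref{def Lu} and integration by parts in $t$, this says that
$$
\int_0^T\Big(w(t)-\int_0^t(Lw+F)(r)\,dr,\ \phi_t(t)\Big)_{\cO}dt=0,
$$
where the inner integral is taken in $Y^{-m-\alpha}$. Every element of
$C_c^\infty([0,T)\times\cO)$ has the form $\phi_t$. So, after a change on a
null set of times, $w(t)=\int_0^t(Lw+F)\,dr$ for all $t$. Then $v:=V+w$ is a
weak solution with $\|v\|_{\bX^{-m}}\leq NA$, as required.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm ell}}]
Replacing $f$ by $f-Lg$, we only have to show that the bounded operator
$L:X^{\gamma+\alpha}\to Y^\gamma$ is an isomorphism. A function
$v\in C_c^\infty(\cO)$ is a stationary solution of \eqref{par} with $u_0=v$,
$f=-Lv$ and $g=0$. So \eqref{est par} gives
$$
\|v\|_{X^{\gamma+\alpha}}\leq NT^{-1/p}\|v\|_{I^\gamma}+N\|Lv\|_{Y^\gamma}.
$$
Letting $T\to\infty$ and using density, we obtain
\begin{equation}\label{below}
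\|v\|_{X^{\gamma+\alpha}}\leq N\|Lv\|_{Y^\gamma},\qquad v\in X^{\gamma+\alpha}.
\end{equation}
Thus $L$ is injective and has closed range. If $w\in X_*^{-\gamma}$
annihilates the range, then $Lw=0$ by \eqref{def Lu}. Estimate \eqref{below}
with $(p',\theta',-\gamma-\alpha)$ in place of $(p,\theta,\gamma)$ gives
$w=0$. Hence $L$ is onto.
\end{proof}

\appendix

\section{Auxiliary results}

\begin{lem}\label{lem geo}
(i) If $-1<\kappa<\alpha$ and $x\notin\partial\cO$, then
$$
\int_{\bR^d}\rho_{x,y}^{-d-\alpha}d_y^\kappa\,dy\leq Nd_x^{\kappa-\alpha}.
$$

(ii) If $x\in\cO$, then
$\int_{\cO^c}|x-y|^{-d-\alpha}dy\geq N^{-1}d_x^{-\alpha}$.
\end{lem}

\begin{proof}
$(i)$ We claim that $\int_{B_r(x)}d_y^\kappa\,dy\leq Nr^{d+\kappa}$ for
$r\geq d_x$. For $\kappa\geq0$ this holds because $d_y\leq2r$. Let
$\kappa<0$. The boundary is contained in finitely many Lipschitz graphs
$\Gamma_i=\{y^1=\varphi_i(y'):y'\in\bR^{d-1}\}$, each in its own coordinates.
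So $d_y^\kappa\leq\sum_i\operatorname{dist}(y,\Gamma_i)^\kappa$, and
$\operatorname{dist}(y,\Gamma_i)\approx|y^1-\varphi_i(y')|$. Integrating
first in $y^1$ proves the claim. The integral in $(i)$ is therefore at most
$N\sum_{j\geq0}(2^jd_x)^{-d-\alpha}(2^jd_x)^{d+\kappa}\leq Nd_x^{\kappa-\alpha}$.

$(ii)$ Use the exterior ball at a boundary point nearest to $x$. It shows
that $\cO^c\cap B_{3d_x}(x)$ contains a ball of radius
$\min\{d_x,r_0\}\approx d_x$, where $r_0:=\infty$ for the half space.
\end{proof}

A function $h\geq0$ on $\bR^d$ is called $\alpha$-harmonic in an open set $U$
if it is smooth in $U$, $\int h(y)(1+|y|)^{-d-\alpha}dy<\infty$, and $Lh=0$
in $U$.

\begin{lem}\label{lem harm}
The functions $(x^1)^s1_{x^1>0}$ and $(x^1)^{s-1}1_{x^1>0}$ are
$\alpha$-harmonic in $\bR^d_+$. For $z\neq z'$, the function
$$
\big((x-z)\cdot(x-z')\big)_+^s\,|x-z|^{-d}
$$
is $\alpha$-harmonic in $\{x:(x-z)\cdot(x-z')>0\}$.
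\end{lem}

\begin{proof}
We use two classical facts.
\begin{enumerate}
\item[(a)] For $d=1$, the function $x_+^s$ is $\alpha$-harmonic in
$(0,\infty)$; see \cite[Proposition 3.1]{RS}.
\item[(b)] For any $d\geq1$, if $h$ is $\alpha$-harmonic in $U$, then its
Kelvin transform $|x|^{\alpha-d}h(x/|x|^2)$ is $\alpha$-harmonic in
$\{x\neq0:x/|x|^2\in U\}$; see \cite{BZ}.
\end{enumerate}
For $d=1$ the Kelvin transform of $x_+^s$ is $x^{s-1}1_{x>0}$. On functions
of one coordinate, $L$ acts as the one-dimensional operator. This proves the
first assertion. For the second we may take $z=0$. The function is then the
Kelvin transform of $(1-z'\cdot x)_+^s$, which is $\alpha$-harmonic where it
is positive, by the first assertion and a rigid motion.
\end{proof}

The last lemma is the well known maximal regularity on $\bR^d$. We recall how
it follows from textbook results.

\begin{lem}\label{lem whole}
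Let $w,F\in L_p((0,T);H^\gamma_p)$ and
$w_0\in B_p^{\gamma+\alpha-\alpha/p}$. If $w_t=Lw-w+F$ and $w(0)=w_0$ in the
weak sense, then
$$
\|w\|_{L_p((0,T);H_p^{\gamma+\alpha})}\leq N(d,p,\alpha,\gamma)
\Big(\|w_0\|_{B_p^{\gamma+\alpha-\alpha/p}}+\|F\|_{L_p((0,T);H^\gamma_p)}\Big).
$$
\end{lem}

\begin{proof}
We have
$B_p^{\gamma+\alpha-\alpha/p}=(H^\gamma_p,H_p^{\gamma+\alpha})_{1-1/p,p}$. By
the trace theorem \cite[Sections 1.8.2 and 2.4.2]{Tr}, there is $W$ with
$W(0)=w_0$ and
$$
\|W\|_{L_p(\bR_+;H_p^{\gamma+\alpha})}+\|W_t\|_{L_p(\bR_+;H^\gamma_p)}
\leq N\|w_0\|_{B_p^{\gamma+\alpha-\alpha/p}}.
$$
Subtracting $W$, we may assume $w_0=0$. The operator $L$ generates a strongly
continuous semigroup on $H_p^{\gamma-\alpha}$, with domain $H^\gamma_p$, so
$w(t)=\int_0^te^{(t-r)(L-1)}F(r)\,dr$. Extend $F$ by zero to $t\in\bR$. Then
$(1-\Delta)^{(\gamma+\alpha)/2}w$ is obtained from $(1-\Delta)^{\gamma/2}F$
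by the Fourier multiplier
$$
\mathfrak m(\tau,\xi)=\frac{(1+|\xi|^2)^{s}}{i\tau+1+|\xi|^\alpha}.
$$
Each function $\tau^j\xi^\beta D_\tau^jD_\xi^\beta\mathfrak m$ is bounded for
$\xi\neq0$. By the Marcinkiewicz theorem \cite[Chapter IV]{St}, $\mathfrak m$
is a multiplier on $L_p(\bR^{1+d})$.
\end{proof}

\end{document}
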